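\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Gauss equation and Weitzenb\"ock formula]{First Variation, Gauss Equation, and the Weitzenb\"ock Formula for Canonical Metrics on Four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's Weitzenb\"ock formula for generalized $m$-quasi-Einstein four-manifolds. We regard each term of the equation $\Ric+\nabla^2f-\frac1m df\otimes df=\lambda g$ as a variation of the metric, and differentiate $|W^\pm|^2$ in that direction. The four derivatives are supplied by Hamilton's evolution equation, diffeomorphism invariance, the Gauss equation for a graph, and conformal invariance. Their sum is the formula.
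\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be an oriented Riemannian four-manifold with scalar curvature $R$, and let $\wedge^2=\wedge^+\oplus\wedge^-$ be the splitting of two-forms by the Hodge star. We write $T^\pm$ for the diagonal blocks of an operator $T$ on $\wedge^2$. Those of the curvature operator $\fR$ are
\[
\fR^\pm=\frac{R}{12}I+W^\pm ,
\]
where $W^+$ and $W^-$ are the two halves of the Weyl curvature. On an Einstein manifold they satisfy an identity of Derdzi\'nski, which underlies many rigidity theorems, such as those of Gursky and LeBrun \cite{GL}.

\begin{thm}[\cite{Der}]\label{Einstein}
If $\Ric=\lambda g$, then
\[
\Delta|W^\pm|^2=2|\nabla W^\pm|^2+4\lambda|W^\pm|^2-36\det W^\pm .
\]
\end{thm}

Wu \cite{Wu} extended this identity to \textit{generalized $m$-quasi-Einstein metrics} \cite{Catino}. These are the solutions of
\begin{equation}\label{QE}
\Ric+\nabla^2f-\frac1m\,df\otimes df=\lambda g,
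\end{equation}
where $f$ and $\lambda$ are smooth functions, and $m$ is a nonzero real number or $\pm\infty$. The class includes gradient Ricci solitons ($m=\infty$, $\lambda$ constant), static metrics ($m=1$), and conformally Einstein metrics ($m=-2$). Our purpose is to give a simpler proof of his theorem. Put $\Delta_f=\Delta-\nabla_{\nabla f}$, and let $\circ$ be the Kulkarni--Nomizu product.

\begin{thm}[{\cite[Theorem 1.3]{Wu}}]\label{main}
If an oriented four-manifold $(M,g)$ satisfies \eqref{QE}, then
\begin{equation*}
\begin{split}
\Delta_f|W^\pm|^2={}&2|\nabla W^\pm|^2+\Big(4\lambda+\frac2m|\nabla f|^2\Big)|W^\pm|^2-36\det W^\pm\\
&-\Big(1+\frac2m\Big)\langle(\nabla^2f\circ\nabla^2f)^\pm,W^\pm\rangle .
\end{split}
\end{equation*}
\end{thm}

See \cite{Belo} for a recent application. The earlier work closest to ours is the following.

(1). Wu's proof is the only one we know that covers all $m$ and $\lambda$. He differentiates \eqref{QE}, and substitutes the result repeatedly into Hamilton's expression for $\Delta\Rm$ to find $\Delta_f\Rm$. He then splits each term into Weyl and Ricci parts, using a formula of Catino and Mantegazza \cite{CaMa}, and evaluates the contractions in Berger's normal form.

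(2). Cao and Tran \cite{CT} proved the soliton case. A soliton moves under the Ricci flow by scaling and diffeomorphisms, and they compared this motion with the evolution equation of $W$. Our argument extends their idea. The case $m=-2$ can instead be deduced from Theorem \ref{Einstein} by a conformal change, as noted in \cite{Wu}.

(3). The deformation $g+df\otimes df$ goes back to Aubin \cite{Aubin}, who used it to construct metrics with curvature conditions. Its curvature is well known, see for instance \cite{CDM}.

\medskip

Our observation is that the comparison in (2) needs only a first variation, which is linear, and that the deformation in (3) accounts for the term $df\otimes df$. Let $L(h)$ be the derivative of the function $|W^+|^2$ when the metric varies in the direction $h$. For \textit{arbitrary} $g$, $f$ and $\lambda$ we show that
\begin{align}
L(\lambda g)&=-2\lambda|W^+|^2,\label{L1}\\
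L(2\nabla^2f)&=\nabla_{\nabla f}|W^+|^2,\label{L2}\\
L(-2\Ric)&=\Delta|W^+|^2-2|\nabla W^+|^2+36\det W^++\langle\Ric\circ\Ric,W^+\rangle,\label{L3}\\
L(df\otimes df)&=\langle\nabla^2f\circ\nabla^2f-\Ric\circ(df\otimes df),W^+\rangle-|\nabla f|^2|W^+|^2.\label{L4}
\end{align}
Theorem \ref{main} follows by applying $L$ to \eqref{QE}. Derivatives of $\lambda$ and third derivatives of $f$ never appear, and neither Berger's normal form nor the formula of \cite{CaMa} is needed. Covariant derivatives are commuted only in Hamilton's classical computation, which does not involve $f$, $\lambda$ or $m$, and on which the proofs in (1) and (2) also rest.

For completeness we include the application to Einstein metrics given in \cite{Wu}; see also Richard and Seshadri \cite{RS}. A symmetric operator is called $k$-positive, or $k$-nonnegative, when its $k$ smallest eigenvalues have positive, or nonnegative, sum.

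\begin{thm}[{\cite[Theorem 1.2]{Wu}}]\label{half}
Let $(M^4,g)$ be complete, simply connected and Einstein with $R>0$, and suppose that one of $\fR^\pm$ is two-nonnegative. Then $(M,g)$ is a round $S^4$ or is K\"ahler--Einstein. If that block is two-positive, then $(M,g)$ is a round $S^4$ or a Fubini--Study $\mathbb{C}P^2$. If $\fR$ is four-nonnegative, then $(M,g)$ is one of these two spaces or a product of two equal round two-spheres.
\end{thm}

Section 2 sets up the first variation and proves \eqref{L1}--\eqref{L3}, from which Theorem \ref{Einstein} is immediate. Section 3 proves \eqref{L4} and the other two theorems. The appendix derives Hamilton's formula, so that the proof of Theorem \ref{main} is self-contained.

\section{First Variation and Proof of Theorem \ref{Einstein}}

Reversing the orientation exchanges $W^+$ and $W^-$, so we treat only $W^+$. Components refer to orthonormal bases, and repeated Latin indices are summed. The sign of $\Rm$ is such that $R_{1212}$ is a sectional curvature and $R_{ik}=R_{ijkj}$. A tensor $T_{ijkl}$ which is skew in $ij$ and in $kl$ acts on $\wedge^2$, with
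\[
\langle T(e_i\wedge e_j),e_k\wedge e_l\rangle=T_{ijkl},\qquad
\langle T,T'\rangle=\tfrac14T_{ijkl}T'_{ijkl}=\tr(T^tT').
\]
The determinant of $W^+$ is taken on $\wedge^+$. Elsewhere we extend $W^+$ by zero on $\wedge^-$, so that $\langle T,W^+\rangle=\langle T^+,W^+\rangle$. For symmetric two-tensors $a,b$, viewed as endomorphisms,
\[
(a\circ b)(x\wedge y)=ax\wedge by+bx\wedge ay,
\]
and we abbreviate $\hat a=a\circ g$. The Weyl curvature $W=W^++W^-$ is defined by
\[
\fR=W+\hat S,\qquad S=\tfrac12\Ric-\tfrac{R}{12}g .
\]

\begin{lemma}\label{algebra}
For symmetric two-tensors $a$ and $b$,
\[
\hat a^+=\tfrac12(\tr a)I,\qquad \langle\hat a,W^+\rangle=0,\qquad
\langle\hat a\hat b,W^+\rangle=\langle a\circ b,W^+\rangle .
\]
\end{lemma}

\begin{proof}
In an oriented eigenbasis of $a$, the operator $\hat a$ multiplies $e_i\wedge e_j$ by $a_i+a_j$. Evaluating it on the basis $e_1\wedge e_2+e_3\wedge e_4$, $e_1\wedge e_3+e_4\wedge e_2$, $e_1\wedge e_4+e_2\wedge e_3$ of $\wedge^+$ gives the first identity. The second follows because $\tr W^+=0$. For the third, expand on $x\wedge y$ to get
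\[
\hat a\hat b+\hat b\hat a=2\,a\circ b+(ab+ba)\circ g,
\]
and pair with the symmetric operator $W^+$.
\end{proof}

For a symmetric two-tensor field $h$, define
\[
L(h)=\frac{d}{dt}\Big|_{t=0}|W^+(g+th)|^2_{g+th}.
\]
The value of $|W^+|^2$ at a point is a smooth function of the $2$-jet of the metric there. Hence $L$ is local and $\mathbb R$-linear, and $g+th$ may be replaced by any family of local metrics through $g$ with initial velocity $h$.

We compute $L$ with Uhlenbeck's device of a moving basis \cite{Ham86}. If $e_i$ is an oriented orthonormal basis at a point, then $e_i(t)=(I+th)^{-1/2}e_i$ is orthonormal for $g+th$, and $\dot e_i=-\frac12he_i$. Here a dot is the derivative at $t=0$. Let $\fR(t)$ be the matrix of the curvature operator of $g+th$ in the basis $e_i(t)\wedge e_j(t)$. The Hodge star is constant in this basis, so $W^+(t)$ is the image of $\fR(t)$ under a fixed orthogonal projection. Therefore
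\begin{equation}\label{frame}
L(h)=2\langle\dot\fR,W^+\rangle .
\end{equation}

For $h=-2\Ric$, the derivative $\dot\fR$ is given by Hamilton's formula, proved in the appendix. It concerns only the first variation, so no solution of the Ricci flow is required. Let $\adj$ denote the adjugate of an operator on $\wedge^+$, so that $\adj\diag(r_1,r_2,r_3)=\diag(r_2r_3,r_1r_3,r_1r_2)$.

\begin{prop}[\cite{Ham82,Ham86}]\label{Hamilton}
If $h=-2\Ric$, then
\[
\dot\fR^+=\Delta\fR^++2(\fR^2)^++4\adj\fR^+ .
\]
\end{prop}

\begin{lemma}\label{three}
Identities \eqref{L1}, \eqref{L2} and \eqref{L3} hold for every metric $g$ and all smooth functions $f,\lambda$.
\end{lemma}

\begin{proof}
By the conformal invariance of $W$, replacing $g$ by $(1+t\lambda)g$ multiplies $|W^+|^2$ by $(1+t\lambda)^{-2}$. This gives \eqref{L1}.

Pulling $g$ back by the local flow of $\nabla f$ also pulls back the function $|W^+|^2$. This family of metrics has velocity $2\nabla^2f$, which gives \eqref{L2}.

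For \eqref{L3}, let $w_1,w_2,w_3$ be the eigenvalues of $W^+$. Their sum is zero, so the sum of their cubes is $3\det W^+$. By Lemma \ref{algebra},
\begin{align*}
\langle\fR^2,W^+\rangle&=\langle(W+\hat S)^2,W^+\rangle
=3\det W^++\tfrac R6|W^+|^2+\tfrac14\langle\Ric\circ\Ric,W^+\rangle,\\
\langle\adj\fR^+,W^+\rangle&=\sum_{\mathrm{cyclic}}w_1\big(w_2+\tfrac R{12}\big)\big(w_3+\tfrac R{12}\big)
=3\det W^+-\tfrac R{12}|W^+|^2 .
\end{align*}
The splitting of $\wedge^2$ is parallel, so $2\langle\Delta\fR^+,W^+\rangle=\Delta|W^+|^2-2|\nabla W^+|^2$. Now \eqref{frame} and Proposition \ref{Hamilton} give \eqref{L3}, since the terms $R|W^+|^2$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Einstein}]
By \eqref{L1}, $L(-2\Ric)=-2L(\lambda g)=4\lambda|W^+|^2$. Compare this with \eqref{L3}.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{half}}

Write $H=\nabla^2f$ and $P=df\otimes df$. It remains to find $L(P)$.

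\begin{lemma}\label{graph}
For every metric $g$ and every smooth function $f$,
\[
L(P)=\langle H\circ H-\Ric\circ P,W^+\rangle-|\nabla f|^2|W^+|^2 .
\]
\end{lemma}

\begin{proof}
For $t\ge0$, the metric $g+tP$ is induced by the embedding $x\mapsto(x,\sqrt t\,f(x))$ of $M$ in the Riemannian product $(M,g)\times\mathbb R$. The ambient curvature tensor pulls back to $\Rm(g)$, and the second fundamental form is $\sqrt t\,H/\sqrt{1+t|\nabla f|^2}$. So the Gauss equation, as an identity of $(0,4)$-tensors, reads
\[
\Rm(g+tP)=\Rm(g)+\frac{t}{2(1+t|\nabla f|^2)}\,H\circ H .
\]
Evaluate it on the moving basis, for which $\dot e_i=-\frac12Pe_i$, and differentiate:
\[
2\dot\fR=H\circ H-\hat P\fR-\fR\hat P .
\]
By Lemma \ref{algebra},
\[
\langle\hat P\fR+\fR\hat P,W^+\rangle
=2\langle\hat PW+\hat P\hat S,W^+\rangle
=|\nabla f|^2|W^+|^2+\langle\Ric\circ P,W^+\rangle .
\]
The lemma follows from \eqref{frame}.
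\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write \eqref{QE} as $-2\Ric=2H-\frac2mP-2\lambda g$ and apply $L$. Lemmas \ref{three} and \ref{graph} give
\begin{equation*}
\begin{split}
\Delta_f|W^+|^2={}&2|\nabla W^+|^2+\Big(4\lambda+\frac2m|\nabla f|^2\Big)|W^+|^2-36\det W^+\\
&-\Big\langle\Ric\circ\Ric-\frac2m\Ric\circ P+\frac2mH\circ H,\,W^+\Big\rangle .
\end{split}
\end{equation*}
Since $P$ has rank at most one, $P\circ P=0$. We may therefore complete the square:
\[
\Ric\circ\Ric-\tfrac2m\Ric\circ P
=\big(\Ric-\tfrac1mP\big)\circ\big(\Ric-\tfrac1mP\big)
=(\lambda g-H)\circ(\lambda g-H).
\]
By Lemma \ref{algebra}, its inner product with $W^+$ is $\langle H\circ H,W^+\rangle$, and the theorem is proved.
\end{proof}

For the application we follow Wu's argument, with an identity in place of his minimization over the eigenvalues.

\begin{proof}[Proof of Theorem \ref{half}]
By Myers' theorem $M$ is compact. Orient it so that the given block is $\fR^+$, and let $w_1\le w_2\le w_3$ be the eigenvalues of $W^+$. The hypothesis says that $0\le w_3\le R/6$. Since $|W^+|^2=2(w_1^2+w_1w_2+w_2^2)$,
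\[
R|W^+|^2-36\det W^+=(R-6w_3)|W^+|^2+12w_3(w_1-w_2)^2 ,
\]
and both terms on the right are nonnegative. Integrating Theorem \ref{Einstein}, where $4\lambda=R$, shows that both vanish and that $\nabla W^+=0$.

If $W^+=0$, we apply Hitchin's theorem \cite[Theorem 13.30]{Besse}: a compact oriented Einstein four-manifold with $R>0$, on which $W^+$ or $W^-$ vanishes, is a round $S^4$ or a Fubini--Study $\mathbb CP^2$. All three assertions then hold.

Otherwise $\fR^+$ is parallel with eigenvalues $0,0,R/4$, so it is not two-positive. As $M$ is simply connected, the top eigenline is spanned by a parallel self-dual form. Thus $g$ is K\"ahler, with complex structure $J^+$.

Suppose in this case that $\fR=\fR^+\oplus\fR^-$ is four-nonnegative. Then $\fR^-$ is two-nonnegative, and the same alternatives apply to it. Either $W^-=0$, and Hitchin's theorem applies, or there is a parallel complex structure $J^-$ of the opposite orientation. In the latter case $J^+J^-$ is a parallel, symmetric, trace-free involution. By de Rham's theorem, $M$ is then a product of two complete simply connected surfaces, each of curvature $R/4$.
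\end{proof}

\section{Appendix: Proof of Hamilton's formula}

We prove Proposition \ref{Hamilton}. The computation is Hamilton's \cite{Ham82,Ham86}, written in matrix notation.

Let $\Omega_{ij}$ be the skew matrix $(R_{ijkl})_{k,l}$, which represents $\nabla_i\nabla_j-\nabla_j\nabla_i$ on vectors. For $h=-2\Ric$, the variation of the connection $\nabla_j$ is the matrix $\Gamma_j$ with entries $\nabla_kR_{jl}-\nabla_lR_{jk}-\nabla_jR_{kl}$. By the contracted Bianchi identity, $\Gamma_j=\nabla_p\Omega_{pj}-\nabla_j\Ric$. So in a fixed basis the curvature endomorphism has variation
\[
\nabla_i\Gamma_j-\nabla_j\Gamma_i=\nabla_i\nabla_p\Omega_{pj}-\nabla_j\nabla_p\Omega_{pi}-[\Omega_{ij},\Ric].
\]
The motion $\dot e_i=\Ric(e_i)$ of the basis adds $[\Omega_{ij},\Ric]+R_{iq}\Omega_{qj}-R_{jq}\Omega_{qi}$. Hence $\dot\Omega_{ij}=E_{ij}-E_{ji}$ in the moving basis, where, by the Ricci identity,
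\[
E_{ij}:=\nabla_i\nabla_p\Omega_{pj}+R_{iq}\Omega_{qj}
=\nabla_p\nabla_i\Omega_{pj}+R_{ipjq}\Omega_{pq}+[\Omega_{ip},\Omega_{pj}].
\]
The Bianchi identities $\nabla_i\Omega_{pj}-\nabla_j\Omega_{pi}=\nabla_p\Omega_{ij}$ and $R_{ipjq}-R_{jpiq}=R_{ijpq}$ now give
\[
\dot\Omega_{ij}=\Delta\Omega_{ij}+R_{ijpq}\Omega_{pq}+2[\Omega_{ip},\Omega_{pj}].
\]
As operators on $\wedge^2$, the first two terms on the right are $\Delta\fR$ and $2\fR^2$.

For the third, identify two-forms with skew matrices. Then $\wedge^+$ and $\wedge^-$ are commuting ideals, and the bracket on $\wedge^+$ is $\sqrt2$ times a cross product. Take an orthonormal eigenbasis $\omega_1,\omega_2,\omega_3$ of $\fR^+$, with eigenvalues $r_1,r_2,r_3$, and an orthonormal basis $\omega_4,\omega_5,\omega_6$ of $\wedge^-$. Since $\Omega_{ij}=\sum_\alpha(\omega_\alpha)_{ij}\,\fR\omega_\alpha$, the third term is the tensor $\sum_{\alpha,\beta}[\omega_\alpha,\omega_\beta]\otimes[\fR\omega_\alpha,\fR\omega_\beta]$. Its component in $\wedge^+\otimes\wedge^+$ is
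\[
\sum_{\alpha,\beta\le3}r_\alpha r_\beta\,[\omega_\alpha,\omega_\beta]\otimes[\omega_\alpha,\omega_\beta]
=4\diag(r_2r_3,r_1r_3,r_1r_2)=4\adj\fR^+ ,
\]
as required. \qed

\end{document}
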